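# The direct summands of proper direct images with finite coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f:X\to Y$ be a proper map of complex varieties with $X$ smooth. Hone and Williamson showed that $f_*\Lambda_X$ has one canonical summand, the geometric extension, and asked what can be said about all the summands. For finite $\Lambda$ we determine, up to shift, every complex that occurs as such a summand. On a smooth variety, $K$ occurs if and only if the map $\Lambda\otimes_{\mathbb S}K\to K$ splits, where $\mathbb S$ is the sphere spectrum. On a singular variety there is exactly one more condition, and it is given by the geometric extension. For example, when $Y$ is smooth and $p>\dim Y$, a perverse $\mathbb F_p$-sheaf occurs if and only if it lifts to $\mathbb Z/p^2$. We also decide when the summands on lower strata come from geometric extensions.

## 1. Introduction

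Varieties are reduced separated schemes of finite type over $\mathbb C$, with the classical topology. All functors are derived. Unless stated otherwise, $\Lambda$ is a finite commutative local ring, such as $\mathbb F_q$ or $\mathbb Z/p^r$.

Write $D(Y)$ for the derived category of sheaves of $\Lambda$-modules on $Y$. Write $D_c(Y)$ for the subcategory of bounded, algebraically constructible complexes with perfect stalks. It is a Krull–Schmidt category. Supports are always taken to be closed. An irreducible variety $Y$ of dimension $d$ is *$\Lambda$-smooth* if its dualizing complex $\omega_Y$ is isomorphic to $\Lambda_Y[2d]$.

Call $K\in D_c(Y)$ **geometric** if some shift of $K$ is a direct summand of $f_*\Lambda_X$ for some proper $f:X\to Y$ with $X$ smooth. The central question of Hone and Williamson [HW, Question 1.1] asks for a description of these summands, both in general and when $f$ is a resolution.

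### Previous results

With coefficients in a field of characteristic zero, the decomposition theorem [BBD] says that the indecomposable summands are shifted intersection complexes. With modular coefficients, and under parity assumptions on the strata and fibres, they are parity sheaves [JMW].

The best general result I know is that of Hone–Williamson [HW, Theorems 1.2 and 1.7]. The case of resolutions is also due to McNamara [McN, §5].

> Let $Y$ be irreducible. The sum of the indecomposable summands of $f_*\Lambda_X$ with support $Y$ depends only on the restriction $\mathscr L$ of $f$ over an arbitrarily small dense open subset of $Y$. This sum is the *geometric extension* $\mathscr E(Y,\mathscr L)$. When $f$ is a resolution, it is an indecomposable complex $\mathscr E(Y)$.

Hone [H] has since proved an analogue for resolutions of real varieties. Examples where the decomposition theorem fails modulo $p$ or integrally appear in [HW, §5] and [AGZ].

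Hone and Williamson describe their theorem as a partial answer to their question [HW, Remark 1.14]. It gives no intrinsic test for a complex to be a summand, and it says nothing about summands on lower strata. They raise the hope that these are again geometric extensions.

### New results

The forgetful functor from $D(Y)$ to sheaves of spectra on $Y$ has a left adjoint $\Lambda\otimes_{\mathbb S}-$.

**Definition.** A complex $K$ is **$\mathbb S$-split** if the counit $\Lambda\otimes_{\mathbb S}K\to K$ has a section in $D(Y)$.

This condition involves only $K$ and the topological space $Y$. For irreducible $Y$, the module $\operatorname{Hom}(\Lambda_Y,\mathscr E(Y))$ is free of rank one (Lemma 2.4). A generator gives a map $K\to K\otimes\mathscr E(Y)$.

**Theorem A (classification).** *Let $Y$ be irreducible and $K\in D_c(Y)$. The following are equivalent.*

*(a) A shift of $K$ is a summand of $f_*\Lambda_X$, where $f:X\to Y$ is proper, $X$ is smooth, and every component of $X$ maps onto $Y$.*

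*(b) $K$ is $\mathbb S$-split, and $K\to K\otimes\mathscr E(Y)$ is split injective.*

*In (a), one can take $X$ irreducible and $f$ projective. Moreover:*

1. *On a smooth variety, a complex in $D_c$ is geometric if and only if it is $\mathbb S$-split.*
2. *On any variety, an indecomposable $K$ is geometric if and only if $K|_Z$ satisfies (b) on some irreducible closed subvariety $Z\supset\operatorname{supp}K$.*

In particular, a complex whose nonzero summands all have support $Y$ is a shifted summand of some $\mathscr E(Y,\mathscr L)$ exactly when it satisfies (b).

The criterion can often be made elementary. Say that a perverse $\mathbb F_p$-sheaf $K$ *lifts to $\mathbb Z/p^2$* if there is an exact sequence $0\to K\to\widetilde K\to K\to0$ of perverse $\mathbb Z$-sheaves in which multiplication by $p$ induces an isomorphism from the quotient to the subobject. For local systems this is the usual notion.

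**Theorem B (perverse sheaves).** *Let $K$ be a perverse $\mathbb F_p$-sheaf on a smooth variety, and let $d=\dim\operatorname{supp}K$. If $K$ is geometric, then it lifts to $\mathbb Z/p^2$. If $p>d$, the converse holds.*

If the ambient variety is allowed to vary, resolutions already produce all $\mathbb S$-split complexes.

**Theorem C (resolutions).** *Let $Z$ be quasi-projective and $K\in D_c(Z)$. The following are equivalent.*

*(a) $K$ is $\mathbb S$-split.*

*(b) There are a closed embedding $i:Z\to Y$ into a normal irreducible variety and a projective resolution $\pi:\widetilde Y\to Y$, which is an isomorphism over the smooth locus, such that a shift of $i_*K$ is a summand of $\pi_*\Lambda$.*

*(c) There is a closed embedding $i:Z\to Y$ into a normal irreducible variety such that a shift of $K$ is a summand of $i^*\mathscr E(Y)$.*

Taking $K=\Lambda_Z$ shows that every connected quasi-projective variety, even a reducible one, is the support of an indecomposable summand for some resolution. For irreducible supports, the next theorem settles the question about lower strata.

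**Theorem D (lower strata).** *Let $Z$ be irreducible.*

1. *Let $Z\subset Y$ be closed, let $f:X\to Y$ be proper with $X$ smooth, and let $K$ be an indecomposable summand of $f_*\Lambda_X$ with support $Z$. Then $K$ is a shifted summand of a geometric extension on $Z$ if and only if $K\to K\otimes\mathscr E(Z)$ is split injective. This always holds if $Z$ is $\Lambda$-smooth.*
2. *If $Z$ is quasi-projective and not $\Lambda$-smooth, then there is such a $K$, with $f$ a resolution, that is not a shifted summand of any geometric extension on $Z$.*

We also obtain the torsion summands with integral coefficients.

**Theorem E (integral coefficients).** *Let $Y$ be smooth, and let $K\in D^b_c(Y,\mathbb Z)$ have finite $p$-groups as stalk cohomology. A shift of $K$ is a summand of some $f_*\mathbb Z_X$, with $f$ proper and $X$ smooth, if and only if $\mathbb Z\otimes_{\mathbb S}K\to K$ has a $\mathbb Z$-linear section. This holds for every perverse $\mathbb F_p$-sheaf $K$ with $p\ge\dim\operatorname{supp}K+2$.*

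All these statements are up to shift, and we give no bound on the shift or on $\dim X$. We do not treat non-torsion integral summands or the ring spectrum coefficients of [HW].

### Method

Section 3 shows that, with finite coefficients, the direct image from an *arbitrary* variety closed in $Y\times\mathbb A^r$ is geometric when $Y$ is smooth. The idea is to replace a boundary divisor by a family of multiple fibres. It is motivated by the fact that root stacks approximate the complement of a normal crossings divisor [CSST], and by the Godeaux–Serre construction [Se]. We use explicit equations, so no stacks are needed.

Section 4 shows that the dual of an $\mathbb S$-split complex is a shifted summand of such a direct image. This uses compactness in the étale topology and an algebraic model for finite homotopy colimits.

## 2. Preliminaries

Sheaves of spaces and of spectra are hypercomplete, and (co)limits are taken in the ∞-categorical sense. We identify $D(Y)$ with $\Lambda$-modules in sheaves of spectra. We use the theorems of Chow, Nagata and Hironaka freely. Verdier duality is written $\mathbb D$.

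**Lemma 2.1.** *A complex is $\mathbb S$-split if and only if it is a summand of $\Lambda\otimes_{\mathbb S}F$ for some sheaf of spectra $F$. The $\mathbb S$-split complexes include $\Lambda_Y$. They are stable under shifts, summands, pullback and proper direct image. In particular, geometric complexes are $\mathbb S$-split.*

*Proof.* The counit splits on $\Lambda\otimes_{\mathbb S}F$ by the triangle identity. By naturality it then splits on every summand. The converse follows by taking $F=K$.

Pullback of sheaves of spectra preserves colimits. So does direct image along a proper map of locally compact Hausdorff spaces, since it equals $f_!$, which has a right adjoint [V]. Both functors therefore commute with $\Lambda\otimes_{\mathbb S}-$. Finally, $\Lambda_Y=\Lambda\otimes_{\mathbb S}\mathbb S_Y$. ∎

This proof also works for $\Lambda=\mathbb Z$. The next lemma is standard; [HW] credits its use in this context to Bezrukavnikov.

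**Lemma 2.2.** *Let $\pi:X'\to X$ be a resolution of an irreducible $\Lambda$-smooth variety. Then $\Lambda_X\to\pi_*\Lambda_{X'}$ is split injective.*

*Proof.* Let $d=\dim X$. The composite
$$\Lambda_X\to\pi_*\Lambda_{X'}\cong\pi_!\omega_{X'}[-2d]\to\omega_X[-2d]\cong\Lambda_X$$
is invertible on a dense open set. It is an endomorphism of a constant sheaf on a connected space, so it is invertible. ∎

**Lemma 2.3.** *Geometric complexes are stable under shifts, summands, finite sums, proper direct images and $\mathbb D$. If $Y$ is smooth and connected and $K$ is geometric, then $X$ can be taken to be the blow-up of some $Y\times\mathbb P^r$ along a smooth centre.*

*Proof.* Suppose $K[-m]$ is a summand of $f_*\Lambda_X$. Multiplying $X$ by an elliptic curve lets us replace $m$ by $m+1$. So we can equalize shifts and obtain finite sums from disjoint unions. For connected $X$ we have $\mathbb Df_*\Lambda_X=f_*\Lambda_X[2\dim X]$, which gives duality. The other stabilities are immediate.

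For the last claim, Chow's lemma, resolution and Lemma 2.2 let us assume that $X$ is quasi-projective. Then $X$ embeds as a closed subvariety of $Y\times\mathbb P^r$. Increase $r$ until every component has codimension at least two. By the blow-up formula, $\Lambda_X[-2]$ is a summand of the direct image of the constant sheaf under $\operatorname{Bl}_X(Y\times\mathbb P^r)\to Y\times\mathbb P^r$. Now push forward to $Y$. ∎

**Lemma 2.4.** *Let $\pi:\widetilde Y\to Y$ be a resolution of an irreducible variety. Then $\operatorname{Hom}(\Lambda_Y,\mathscr E(Y))$ is free of rank one. Let $\eta$ be a generator.*

1. *The map $K\otimes\eta$ is split injective if and only if the unit $K\to\pi_*\pi^*K$ is.*
2. *The map $\eta$ is split injective if and only if $Y$ is $\Lambda$-smooth. In that case it is an isomorphism.*

*Proof.* Let $Y^\circ$ be a dense open set over which $\pi$ is an isomorphism. Write $\pi_*\Lambda=\mathscr E(Y)\oplus R$, so that $R|_{Y^\circ}=0$. Restriction to $Y^\circ$ is injective on
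$$\operatorname{Hom}(\Lambda_Y,\pi_*\Lambda)=H^0(\widetilde Y,\Lambda)=\Lambda.$$
Hence $\operatorname{Hom}(\Lambda_Y,R)=0$. This proves the first claim, and shows that the unit $\Lambda_Y\to\pi_*\Lambda$ is $(\eta,0)$ for a generator $\eta$. The projection formula gives (1).

If $Y$ is $\Lambda$-smooth, then $\eta$ splits by Lemma 2.2. If $\eta$ splits, it is an isomorphism, because $\mathscr E(Y)$ is indecomposable. Self-duality of $\pi_*\Lambda$ and Krull–Schmidt give $\mathbb D\mathscr E(Y)\cong\mathscr E(Y)[2\dim Y]$, so $Y$ is then $\Lambda$-smooth. ∎

## 3. Removing properness and smoothness

Fix an integer $N>0$ with $N\Lambda=0$.

**Lemma 3.1.** *Let $B$ be a smooth irreducible quasi-projective variety, and let $D$ be an effective divisor on $B$. There is a projective surjection $t:T\to B$, with $T$ smooth and irreducible, such that:*

1. *every multiplicity of the divisor $t^*D$ is divisible by $N$;*
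2. *the unit $\Lambda_B\to t_*\Lambda_T$ is split injective over $U=B\setminus D$.*

*Proof.* Let $b=\dim B$, and suppose $U$ is covered by $e$ affine open sets. Put
$$a=2b+e+2,\qquad c=a+b,\qquad n=2a-1.$$

*Construction.* Let $s$ be the canonical section of $\mathcal O(D)$. Choose a line bundle $H$ such that $H$ and $H(D)$ are generated by finite-dimensional spaces of sections. Let $\alpha$ and $\beta$ be general $c\times a$ matrices with entries in these two spaces respectively.

The rows of $\alpha$ are $c$ general members of a base point free system on $B\times\mathbb P^{a-1}$. This variety has dimension $c-1$, so they have no common zero. Thus $\alpha$ has rank $a$ at every point of $B$. The same holds for $\beta$.

Write points of $\mathbb P^n$ as $[u:w]$, where $u$ and $w$ each have $a$ coordinates. Let $u^{(N)}$ be the column vector of $N$-th powers of the coordinates of $u$. Define $T^\circ\subset U\times\mathbb P^n$ by the $c$ equations
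$$s\,\alpha\,u^{(N)}=\beta\,w^{(N)}.\tag{3.1}$$

These are general members of a base point free system on $U\times\mathbb P^n$, so $T^\circ$ is smooth by Bertini's theorem. Each fibre of $T^\circ\to U$ is cut out in $\mathbb P^n$ by $c\le n-1$ equations, so it is nonempty and connected. Hence $T^\circ$ is irreducible.

Let $T$ be a projective resolution of the closure of $T^\circ$ in $B\times\mathbb P^n$, chosen to be an isomorphism over $T^\circ$. Then $t^{-1}(U)=T^\circ$.

*Proof of (1).* Let $R$ be the local ring of a prime divisor of $T$, with valuation $\nu$. For a vector over $R$, let $\nu$ denote the least valuation of an entry. Trivialize all line bundles over $R$. The matrices $\alpha$ and $\beta$ have left inverses over $R$, so they preserve the valuation of a vector.

We have $s\ne0$ in $R$, and $u,w$ are not both zero. By (3.1), neither is zero, and
$$\nu(s)+N\nu(u)=N\nu(w).$$
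So $N$ divides $\nu(s)$.

*Proof of (2).* Let $\rho:U\times\mathbb P^n\to U$ be the projection. Let $q:O\to U$ be its restriction to the complement $O$ of $T^\circ$. There is a triangle
$$q_!\Lambda_O\to\rho_*\Lambda\to(t_*\Lambda_T)|_U\xrightarrow{+1}.$$
Since $q$ is smooth of relative dimension $n$, we have $\operatorname{Hom}(q_!\Lambda_O,\Lambda_U)=H^{2n}(O,\Lambda)$.

The variety $O$ is smooth of dimension $n+b$. It is covered by $c$ open sets that are affine over $U$, one for each equation. The Andreotti–Frankel theorem and Mayer–Vietoris give
$$H^i(O,\Lambda)=0\quad\text{for } i>(n+b)+(c-1)+(e-1)=2n-3.$$
Hence every map $\rho_*\Lambda\to\Lambda_U$ factors through $(t_*\Lambda_T)|_U$. Apply this to the map given by restriction to a constant section of $\rho$. That map is a retraction of $\Lambda_U\to\rho_*\Lambda$, so we obtain the required retraction. ∎

**Proposition 3.2.** *Let $B$ be smooth, irreducible and quasi-projective. Let $j:U\to B$ be the complement of a simple normal crossings divisor $D_1+\dots+D_r$. Then $j_*\Lambda_U$ is geometric.*

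*Proof.* Apply Lemma 3.1 successively to the pullbacks of $D_1,\dots,D_r$. This gives a projective surjection $t:T\to B$, with $T$ smooth and irreducible, such that $t^*D_i=ND_i'$ for effective divisors $D_i'$. Composing the retractions shows that the unit $\Lambda_U\to j^*t_*\Lambda_T$ has a retraction. Let
$$\tau:t_*\Lambda_T\to j_*\Lambda_U$$
be adjoint to this retraction.

Let $j_i$ be the inclusion of $B\setminus D_i$. There is a Gysin triangle
$$\Lambda_{D_i}[-2]\to\Lambda_B\to j_{i*}\Lambda\xrightarrow{+1},$$
whose first arrow is the cycle class $\operatorname{cl}(D_i)\in H^2_{D_i}(B,\Lambda)$. The pullback of this arrow to $T$ is
$$\operatorname{cl}(t^*D_i)=N\operatorname{cl}(D_i')=0\quad\text{in }H^2_{t^{-1}D_i}(T,\Lambda).$$
Therefore $\Lambda_T\to t^*j_{i*}\Lambda$ has a retraction.

The natural map $\bigotimes_i j_{i*}\Lambda\to j_*\Lambda_U$ is an isomorphism, by the Künneth formula in local coordinates. Tensoring the retractions gives a retraction of $\Lambda_T\to t^*j_*\Lambda_U$. Its adjoint
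$$\sigma:j_*\Lambda_U\to t_*\Lambda_T$$
restricts to the unit over $U$. Thus $\tau\sigma$ is the identity over $U$. Since $j_*$ is fully faithful, $\tau\sigma$ is the identity. ∎

**Proposition 3.3.** *For every morphism $h$ of varieties, $h_*$ and $h_!$ preserve geometric complexes.*

*Proof.* By Lemma 2.3, it suffices to show that $h_*\Lambda_X$ is geometric for every $h:X\to Y$ with $X$ smooth and irreducible.

Compactify $X$ over $Y$, then apply Chow's lemma and resolution. We get a proper map $\bar h:B\to Y$, with $B$ smooth, irreducible and quasi-projective. We also get the complement $j:U\to B$ of a simple normal crossings divisor, and a proper birational $Y$-map $U\to X$.

By Lemma 2.2, $h_*\Lambda_X$ is a summand of $\bar h_*j_*\Lambda_U$. This is geometric by Proposition 3.2. ∎

**Proposition 3.4.** *Let $Y$ be smooth, let $W\subset Y\times\mathbb A^r$ be any closed subvariety, and let $g:W\to Y$ be the projection. Then $g_*\Lambda_W$ is geometric.*

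*Proof.* Put $M=Y\times\mathbb A^r$ and $O=(M\times\mathbb A^1)\setminus(W\times\{0\})$. The variety $O$ is smooth. For the projection $h:O\to M$ there is a triangle
$$h_!\Lambda_O\to\Lambda_M[-2]\to\Lambda_W\xrightarrow{+1}.$$
The second arrow factors through restriction from $M\times\mathbb A^1$ to $M\times\{0\}$. That restriction is the pullback to $M$ of
$$R\Gamma_c(\mathbb A^1,\Lambda)=\Lambda[-2]\to\Lambda,$$
which is zero. So $\Lambda_W[-1]$ is a summand of $h_!\Lambda_O$.

By Proposition 3.3, $\Lambda_W$ is geometric on $M$. By the same proposition, its direct image on $Y$ is geometric. ∎

## 4. From $\mathbb S$-split complexes to varieties

Let $\epsilon^*$ denote pullback from the small étale site of $Y$ to the classical topology. We use two standard facts about finite coefficients.

* **Comparison.** The functor $\epsilon^*$ is an equivalence of bounded constructible derived categories [SGA4, XVI.4], [BBD, 6.1.2].
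* **Compactness.** The compact objects of $D(Y_{\mathrm{et}},\Lambda)$ are the bounded constructible complexes with perfect stalks. They form the thick subcategory generated by the sheaves $u_!\Lambda_V$, with $u:V\to Y$ étale and $V$ affine [BS, §6.4].

Let $K\in D_c(Y)$, and write $K=\epsilon^*K_0$ with $K_0$ compact. The étale $Y$-varieties have uniformly bounded cohomological dimension in both topologies. So there is an integer $c$ such that
$$\operatorname{Hom}(K_0,L_0)=0,\qquad\operatorname{Hom}(K,L)=0\tag{4.1}$$
whenever $L_0$ and $L$ have cohomology only in degrees $\le-c$.

**Lemma 4.1.** *Let $K\in D_c(Y)$ be $\mathbb S$-split. There is a diagram $(u_\lambda:V_\lambda\to Y)_{\lambda\in P}$ of affine varieties étale over $Y$, indexed by a finite poset $P$, such that a shift of $K$ is a summand of $\operatorname{colim}_{\lambda\in P}u_{\lambda!}\Lambda$.*

*Proof.* We first move the splitting to the étale site. Put $L=\Lambda\otimes_{\mathbb S}K_0$. The Eilenberg–Mac Lane spectrum of $\Lambda$ has a cell structure with finitely many cells in each dimension and none in negative dimensions. So $L$ is bounded above. Each cohomology sheaf of $L$ agrees with that of a finite iterated extension of shifts of $K_0$ in sheaves of spectra, and is therefore constructible.

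By (4.1), maps from $K_0$ to $L$, and from $K$ to $\epsilon^*L=\Lambda\otimes_{\mathbb S}K$, can be computed after replacing $L$ by a bounded truncation. Comparison then gives
$$\operatorname{Hom}(K_0,L)=\operatorname{Hom}(K,\Lambda\otimes_{\mathbb S}K).$$
Hence the counit $L\to K_0$ has a section.

Let $F_m=\Omega^\infty(K_0[m])$, a sheaf of pointed spaces. As a sheaf of spectra,
$$K_0=\operatorname*{colim}_m\,(\Sigma^\infty F_m)[-m].$$
Tensor this with $\Lambda$. Since $K_0$ is compact in $D(Y_{\mathrm{et}},\Lambda)$, the section factors through one term of the colimit. Thus $K_0[m]$ is a summand of $\Lambda\otimes_{\mathbb S}\Sigma^\infty F_m$ for some $m$. It is then also a summand of $\Lambda\otimes_{\mathbb S}\Sigma^\infty_+F_m$.

Let $\mathcal C$ be the ordinary category of affine varieties étale over $Y$. The sheaf $F_m$ is the colimit of the representable sheaves indexed by $\mathcal C_{/F_m}$. Indeed, this holds for presheaves on $\mathcal C$, and stalks can be computed using affine neighbourhoods.

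Every small ∞-category receives a cofinal map from a poset [HTT, 4.2.3.14–15]. Choose such a map $Q\to\mathcal C_{/F_m}$. Its composite with the projection to $\mathcal C$ is an ordinary functor $\lambda\mapsto V_\lambda$, and
$$\Lambda\otimes_{\mathbb S}\Sigma^\infty_+F_m=\operatorname*{colim}_{\lambda\in Q}u_{\lambda!}\Lambda=\operatorname*{colim}_{P\subset Q\text{ finite}}\ \operatorname*{colim}_{\lambda\in P}u_{\lambda!}\Lambda.$$
The outer colimit is filtered. By compactness, $K_0[m]$ is a summand of one of its terms. Now apply $\epsilon^*$. ∎

**Lemma 4.2.** *Let $(u_\lambda:V_\lambda\to Y)_{\lambda\in P}$ be a diagram of affine varieties over $Y$, indexed by a finite poset. There is a closed subvariety $W\subset Y\times\mathbb A^r$, with projection $g:W\to Y$, such that*
$$g_*\Lambda_W\cong\lim_{\lambda\in P^{\mathrm{op}}}u_{\lambda*}\Lambda.$$

*Proof.* We first replace the transition maps $v_{\lambda\mu}:V_\lambda\to V_\mu$, for $\lambda\le\mu$, by closed embeddings. Choose closed embeddings $e_\mu:V_\mu\to E_\mu$ into affine spaces, and put $E=\prod_\mu E_\mu$. Define
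$$W_\lambda=\{(y,z)\in Y\times E:\ \text{for some }x\in V_\lambda,\ y=u_\lambda(x)\text{ and }z_\mu=e_\mu v_{\lambda\mu}(x)\text{ for all }\mu\ge\lambda\}.$$
The point $x$ is determined by $z_\lambda$. So $W_\lambda$ is a closed subvariety isomorphic to $V_\lambda\times\prod_{\mu\not\ge\lambda}E_\mu$.

If $\lambda\le\lambda'$, then $W_\lambda\subset W_{\lambda'}$. The projections $W_\lambda\to V_\lambda$ form a map of diagrams over $Y$, and each is a trivial vector bundle. We may therefore replace $(V_\lambda)$ by $(W_\lambda)$.

For a nonempty chain $S\subset P$, let
$$\Delta_S=\Big\{\xi\in\mathbb C^P:\ \sum_\lambda\xi_\lambda=1,\ \ \xi_\lambda=0\text{ for }\lambda\notin S\Big\}.$$
Let $\Delta_S^+\subset\Delta_S$ be the real simplex of points with nonnegative coordinates. Put
$$W=\bigcup_S W_{\min S}\times\Delta_S,\qquad W^+=\bigcup_S W_{\min S}\times\Delta_S^+.$$
Then $W$ is a closed subvariety of $Y\times E\times\mathbb A^P$.

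The straight-line homotopy from $\xi$ to $(|\xi_\lambda|)_\lambda/\sum_\mu|\xi_\mu|$ preserves every $\Delta_S$. It is therefore a deformation retraction of $W$ onto $W^+$ over $Y$.

The space $W^+$ is obtained by gluing the spaces $W_{\lambda_0}\times\Delta^+_{\{\lambda_0<\dots<\lambda_k\}}$ along their faces. This is the Bousfield–Kan model of $\operatorname{hocolim}_P W_\lambda$. The same description holds over every open set $\Omega\subset Y$, naturally in $\Omega$. All these spaces are locally contractible and metrizable, so singular cochains compute their sheaf cohomology. Hence
$$R\Gamma(W|_\Omega,\Lambda)\cong\lim_{P^{\mathrm{op}}}R\Gamma(W_\lambda|_\Omega,\Lambda),$$
naturally in $\Omega$. This is the claim. ∎

## 5. Proofs of Theorems A, C and D

**Proof of Theorem A(1).** Geometric complexes are $\mathbb S$-split by Lemma 2.1.

Conversely, let $K\in D_c(Y)$ be $\mathbb S$-split, with $Y$ smooth. We may assume that $Y$ is connected of dimension $d$. Apply $\mathcal Hom(-,\Lambda_Y)$ to Lemma 4.1. For étale $u$ we have $\mathcal Hom(u_!\Lambda,\Lambda_Y)=u_*\Lambda$, functorially in $u$. So a shift of
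$$\mathcal Hom(K,\Lambda_Y)=(\mathbb DK)[-2d]$$
is a summand of $\lim_{P^{\mathrm{op}}}u_{\lambda*}\Lambda$.

By Lemma 4.2 and Proposition 3.4, this limit is geometric. Hence $\mathbb DK$ is geometric, and so is $K$ by Lemma 2.3. ∎

**Proof of the rest of Theorem A.** Fix a projective resolution $\pi:\widetilde Y\to Y$.

Assume (a). Then $K$ is $\mathbb S$-split by Lemma 2.1. Every component of $X$ dominates $Y$, so $f$ lifts to a rational map $X\dashrightarrow\widetilde Y$. Resolving its graph gives a smooth $X'$, a proper birational map $X'\to X$, and a $Y$-map $f':X'\to\widetilde Y$.

By Lemma 2.2, a shift of $K$ is a summand of $\pi_*G$, where $G=f'_*\Lambda_{X'}$. The unit $\pi_*G\to\pi_*\pi^*\pi_*G$ splits by the triangle identity. By naturality, $K\to\pi_*\pi^*K$ splits. Lemma 2.4 now gives (b).

Assume (b). By Lemma 2.4, $K$ is a summand of $\pi_*\pi^*K$. The complex $\pi^*K$ is $\mathbb S$-split, so it is geometric by part (1). By Lemma 2.3, it is a shifted summand of the direct image from a smooth blow-up $X$ of $\widetilde Y\times\mathbb P^r$. The composite $X\to Y$ proves (a), with $X$ irreducible and $f$ projective.

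For (2), let $K$ be indecomposable and geometric. By Krull–Schmidt, it is a shifted summand of $f_*\Lambda_X$ with $X$ irreducible. Apply (a)⇒(b) on $Z=f(X)$. The converse follows from (b)⇒(a) on $Z$. ∎

**Proof of Theorem C.** Each of (b) and (c) implies (a), by Lemma 2.1.

Assume (a). Embed $Z$ as a closed subvariety of a smooth connected quasi-projective variety $M$, and regard $K$ as a complex on $M$. By Theorem A(1) and Lemma 2.3, some $K[-m]$ is a summand of $f_*\Lambda_X$, where $X$ is a smooth blow-up of $M\times\mathbb P^r$.

Let $f_1:X_1=X\times\mathbb P^1\to M$ be the induced map. It satisfies $f_{1*}\mathcal O_{X_1}=\mathcal O_M$. Let $A$ be the $N$-th power of an ample line bundle on $X_1$. Form the relative cone and the total space of $A^{-1}$:
$$Y=\operatorname{Spec}_M\bigoplus_{n\ge0}R^0f_{1*}A^n,\qquad L=\operatorname{Spec}_{X_1}\bigoplus_{n\ge0}A^n.$$
The variety $Y$ is normal and irreducible, and has a vertex section $v:M\to Y$. The natural map $\rho:L\to Y$ is projective and is an isomorphism over $Y\setminus M$. The preimage of $M$ is the zero section $z:X_1\to L$ (see [EGA II, §8.8]).

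We use the intersection form argument of [JMW, §3]. By base change, the natural map $v^!\rho_*\Lambda\to v^*\rho_*\Lambda$ is obtained by applying $f_{1*}$ to $z^!\Lambda\to z^*\Lambda$. The latter map is the Euler class
$$c_1(A^{-1})\in H^2(X_1,\Lambda),$$
which vanishes because $A$ is an $N$-th power. On a summand supported in $M$, the map $v^!\to v^*$ is an isomorphism. So $\rho_*\Lambda$ has no nonzero summand supported in $M$, and $\rho_*\Lambda=\mathscr E(Y)$.

It follows that $\mathscr E(Y)|_M=f_{1*}\Lambda$, which has $K[-m]$ as a summand. Restricting to $Z$ proves (c).

The same argument gives $(\rho_*\Lambda)|_{Y'}=\mathscr E(Y')$ for every nonempty Zariski open $Y'\subset Y$. At points of $M$, the stalk of this complex has nonzero $H^2$, because of the factor $\mathbb P^1$. So no open set meeting $M$ is smooth. Thus $M$ is exactly the singular locus of $Y$.

Let $\widetilde Y$ be the blow-up of $L$ along $X\times\{0\}\subset X_1\subset L$, a smooth centre of codimension two. Then $\pi:\widetilde Y\to Y$ is a projective resolution and an isomorphism over the smooth locus. By the blow-up formula, $v_*f_*\Lambda_X[-2]$ is a summand of $\pi_*\Lambda$. This proves (b). ∎

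**Proof of Theorem D.** (1) The complex $K|_Z$ is $\mathbb S$-split by Lemma 2.1. It is indecomposable with support $Z$. By Krull–Schmidt, it is a shifted summand of a geometric extension on $Z$ exactly when it satisfies condition (a) of Theorem A on $Z$. The claims now follow from Theorem A and Lemma 2.4(2).

(2) The complex $\Lambda_Z$ is indecomposable and $\mathbb S$-split. By Theorem C, a shift of it is a summand of the direct image along a resolution of some $Y\supset Z$. By Lemma 2.4(2), the map $\Lambda_Z\to\mathscr E(Z)$ does not split. Now apply (1). ∎

## 6. Proofs of Theorems B and E

Put $k=\mathbb F_p$. For a complex $K$ of $k$-sheaves, the counit factors as
$$k\otimes_{\mathbb S}K\to k\otimes_{\mathbb Z}K\to K.\tag{6.1}$$
Call $K$ *$\mathbb Z$-split* if the second arrow has a $k$-linear section. An $\mathbb S$-split complex is $\mathbb Z$-split.

**Lemma 6.1.** *Let $K\in D^b_c(Y,k)$ be $\mathbb Z$-split. If $\operatorname{Hom}(K,K[i])=0$ for all $i\ge2p-1$, then $K$ is $\mathbb S$-split.*

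*Proof.* Let $I$ be the fibre of the map of $k$-bimodule spectra $k\otimes_{\mathbb S}k\to k\otimes_{\mathbb Z}k$. The target has homotopy $k$ in degrees $0$ and $1$, and none elsewhere. The map is an isomorphism in these two degrees.

The homotopy of the source is the dual Steenrod algebra. It is finite in each degree and vanishes in degrees $2,\dots,2p-3$ [Mi]. So each $\pi_iI$ is finite, and $\pi_iI=0$ for $i<2p-2$. Since $\pi_0(k\otimes_{\mathbb S}k)=k$, each Postnikov layer of $I$ is a finite sum of shifts of the diagonal bimodule $k$.

The fibre of the first arrow in (6.1) is $I\otimes_kK$. The obstruction to lifting a section therefore lies in $\operatorname{Hom}(K,(I\otimes_kK)[1])$.

By (4.1), we may replace $I$ in this group by a finite Postnikov truncation. Then $(I\otimes_kK)[1]$ becomes a finite iterated extension of complexes $K[i]$ with $i\ge2p-1$. So the group vanishes. ∎

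**Lemma 6.2.** *Let $K$ be a perverse $k$-sheaf with support of dimension $d$.*

1. *$\operatorname{Hom}(K,K[i])=0$ for $i>2d$.*
2. *$K$ is $\mathbb Z$-split if and only if it lifts to $\mathbb Z/p^2$.*

*Proof.* (1) By Verdier duality, $\operatorname{Hom}(K,K[i])$ is dual to $H_c^{-i}(Y,K\otimes\mathbb DK)$. Both $K$ and $\mathbb DK$ have cohomology sheaves only in degrees $\ge-d$.

(2) There is a triangle $K[1]\to k\otimes_{\mathbb Z}K\to K\xrightarrow{+1}$. It splits if and only if some $k$-linear map $\varphi:k\otimes_{\mathbb Z}K\to K[1]$ is an isomorphism on perverse cohomology in degree $-1$.

By adjunction, maps $\varphi$ correspond to $\mathbb Z$-linear maps $\delta:K\to K[1]$. These in turn correspond to extensions $0\to K\to\widetilde K\to K\to0$ of perverse $\mathbb Z$-sheaves.

The map $\varphi$ is $k\otimes_{\mathbb Z}\delta$ followed by the counit. The functor $k\otimes_{\mathbb Z}-$ is the cone of multiplication by $p$. So in perverse degree $-1$, the map $\varphi$ induces, up to sign, the snake lemma map for multiplication by $p$ on this extension. That is the map from the quotient $K$ to the subobject $K$ induced by $p$. ∎

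**Proof of Theorem B.** A geometric $K$ is $\mathbb S$-split, hence $\mathbb Z$-split, and so it lifts by Lemma 6.2(2).

Conversely, suppose $K$ lifts and $p>d$. Then $2p-1>2d$, so Lemmas 6.1 and 6.2 show that $K$ is $\mathbb S$-split. It is geometric by Theorem A(1). ∎

**Proof of Theorem E.** Necessity is Lemma 2.1 for $\mathbb Z$.

For sufficiency, choose a power $N>1$ of $p$ with $N\cdot\mathrm{id}_K=0$. Put $K'=\mathbb Z/N\otimes_{\mathbb Z}K$. This complex has perfect stalks over $\mathbb Z/N$. Over $\mathbb Z$ it is isomorphic to $K\oplus K[1]$.

By hypothesis, $K'$ is a summand of $\mathbb Z/N\otimes_{\mathbb S}K$, so it is $\mathbb S$-split over $\mathbb Z/N$. By Theorem A(1), a shift of $K$ is a $\mathbb Z$-linear summand of some
$$f_*(\mathbb Z/N)_X=f_*\mathbb Z_X\otimes_{\mathbb Z}\mathbb Z/N.$$
Let $G$ be a smooth projective surface with fundamental group $\mathbb Z/N$, which exists by [Se]. The torsion subgroup of $H^2(G,\mathbb Z)$ is $\mathbb Z/N$, so $(\mathbb Z/N)[-2]$ is a summand of $R\Gamma(G,\mathbb Z)$. By the Künneth formula, a shift of $K$ is a summand of the direct image of $\mathbb Z_{X\times G}$.

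For the last assertion, let $K$ be a perverse $k$-sheaf with support of dimension $d\le p-2$, and take $N=p$. Then $K'=k\otimes_{\mathbb Z}K$ is $\mathbb Z$-split by the triangle identity. It is an extension of $K$ by $K[1]$, so Lemma 6.2(1) gives $\operatorname{Hom}(K',K'[i])=0$ for $i>2d+1$. Since $2p-1>2d+1$, Lemma 6.1 shows that $K'$ is $\mathbb S$-split. This is all that the preceding argument used. ∎

## 7. Examples and complements

The first two examples show that $\mathbb S$-splitting is a real restriction, and that $\mathbb S$ cannot be replaced by $\mathbb Z$ in Theorem A.

**Example 7.1 (a local system that never occurs).** Let $p\ge5$, and let $Y$ be a smooth projective surface with fundamental group $\mathbb Z/p$. Let $K$ be the rank two $\mathbb F_p$-local system on which a generator acts by $1+J$, where $J=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$.

Any lift of this matrix to $\mathbb Z/p^2$ has the form $1+M$ with $M\equiv J \pmod p$. Then $pM^2=0$ and $M^4=0$, so $(1+M)^p=1+pJ\ne1$. Thus $K$ does not lift. By Theorem B, no shift of $K$ is a summand of any $f_*\mathbb F_p$ with $f$ proper and smooth source. By Theorem E, a shift of $K$ is nevertheless a summand of some $f_*\mathbb Z$.

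**Example 7.2 (an integral lift is not enough).** The argument here is in the spirit of Carlsson's use of Steenrod operations in [Ca]. Let $p$ be any prime and $Y=(\mathbb P^{p+1})^4$. Let $x_1,\dots,x_4\in R=H^*(Y,\mathbb F_p)$ be the hyperplane classes. Let $K$ be the cone of
$$\theta=x_1x_2+x_3x_4:\ \mathbb F_p[-4]\to\mathbb F_p.$$
Since $\theta$ is an integral class, $K$ is the reduction of an integral complex.

The $R$-module $M=H^*(Y,K)$ has even part $R/(\theta)$, and its odd part is a shift of $\ker(\theta:R\to R)$. So its annihilator is $(\theta)$.

Suppose $K$ were geometric. Then $M$ would be an $R$-module summand of some $H^*(X,\mathbb F_p)$. Compose the Steenrod operation $P^1$ (or $Sq^2$ if $p=2$) with the inclusion and projection to get an operator $\partial$ on $M$. As $R$ is evenly graded, the Cartan formula gives
$$\partial(am)=P^1(a)\,m+a\,\partial(m)\qquad(a\in R,\ m\in M).$$
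Taking $a=\theta$ shows that $P^1\theta\in(\theta)$. But
$$P^1\theta\equiv x_1x_2\,(x_1^{p-1}+x_2^{p-1}-x_3^{p-1}-x_4^{p-1})\pmod\theta.$$
The irreducible polynomial $\theta$ divides none of these three factors. For the last factor, evaluate at $(1,0,0,0)$. Since $R$ has no relations in polynomial degree $p+1$, this is a contradiction. So $K$ is not geometric.

**The six operations.** On smooth varieties, geometric complexes are stable under all six operations. Direct images and duality are covered by Proposition 3.3 and Lemma 2.3. Pullbacks are covered by Theorem A(1) and Lemma 2.1. A tensor product is the pullback of an external product along the diagonal. The remaining operations follow by duality.

**Infinite coefficient fields.** Let $k$ be any field of characteristic $p$. Every summand of $f_*k_X$ is isomorphic to the scalar extension of a summand defined over a finite subfield of $k$.

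Indeed, the finite algebra $A=\operatorname{End}(f_*\mathbb F_p)$ has semisimple quotient $\prod_i M_{n_i}(\mathbb F_{q_i})$. Choose a finite field $\mathbb F_q\subset\bar k$ containing every $\mathbb F_{q_i}$, and put $k_0=k\cap\mathbb F_q$. Then $k$ and $\mathbb F_q$ are linearly disjoint over $k_0$. So the primitive idempotents of $A\otimes k_0$ remain primitive in $A\otimes k$, and the claim follows from Krull–Schmidt. Theorem A therefore determines the summands over every field of positive characteristic.
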